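\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\D}{\mathcal{D}^{1,2}(\RN)}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title[Competing nonlocal terms by direct minimization]{The scalar field equation with competing nonlocal terms\\ by direct minimization}
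\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of d'Avenia, Mederski and Pomponio on the existence of radial and nonradial solutions of
$$-\Delta u+\omega u=\big(I_\alpha\ast F(u)\big)f(u)-\big(I_\beta\ast G(u)\big)g(u)\quad\text{in }\RN,$$
where $N\ge3$, $0\le\beta\le\alpha<N$, $\omega\ge0$ and the nonlinearities are of Berestycki--Lions type. The solution is a minimizer under the Pohozaev inequality, and the equation follows from the vanishing of a $2\times2$ determinant. The proof needs no truncation of the energy, no minimax or deformation argument and no Brezis--Lieb lemma, and it works under a weaker growth assumption.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq}
-\Delta u=\big(I_\alpha\ast F(u)\big)f(u)-\big(I_\beta\ast G(u)\big)g(u)\qquad\text{in }\RN.
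\end{equation}
Here $N\ge3$ and $0\le\beta\le\alpha<N$, the functions $F,G\in\cC^1(\R)$ vanish at $0$, and $f=F'$, $g=G'$. The Riesz kernel of order $\gamma\in(0,N)$ is
$$I_\gamma(x):=\frac{\Gamma(\frac{N-\gamma}{2})}{2^\gamma\pi^{N/2}\Gamma(\frac\gamma2)}\,|x|^{\gamma-N},$$
and $I_0\ast h:=h$.

For $\alpha=\beta=0$ this is the scalar field equation of Berestycki and Lions \cite{BL}. For $\alpha>\beta=0$ it is an equation of Choquard type, see Lieb \cite{Lieb} and, for general $F$, Moroz and Van Schaftingen \cite{MV}. For $\beta>0$ a nonlocal attraction competes with a nonlocal repulsion. The whole range was studied by d'Avenia, Mederski and Pomponio \cite{dMP} under these hypotheses:
\begin{itemize}
\item[$(H_1)$] for some $C>0$, some $p\in\big(\frac{2\beta}{N-2},\frac{N+\beta}{N-2}\big]$ and all $s\in\R$,
$$|sf(s)|\le C|s|^{\frac{N+\alpha}{N-2}},\qquad 0\le sg(s)\le C\big(|s|^p+|s|^{\frac{N+\beta}{N-2}}\big);$$
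\item[$(H_2)$] $F(s)=o\big(|s|^{\frac{N+\alpha}{N-2}}\big)$ both as $s\to0$ and as $|s|\to\infty$;
\item[$(H_3)$] some $s_0>0$ satisfies $F(s_0)\ne0$ and, in case $\alpha=\beta$, also $F(s_0)>G(s_0)$.
\end{itemize}
Of $(H_1)$ we shall use only the following consequence, which is immediate because $f$ and $g$ are bounded on $[-1,1]$:
\begin{itemize}
\item[$(H_0)$] $G(s)\ge0$, $\ |f(s)|\le C\big(1+|s|^{\frac{N+\alpha}{N-2}}\big)$ and $|g(s)|\le C\big(1+|s|^{\frac{N+\beta}{N-2}}\big)$ for all $s\in\R$.
\end{itemize}
For example, the Coulomb repulsion $N=3$, $\beta=2$, $G(s)=s^2$ is allowed by $(H_0)$ but not by $(H_1)$.

Let $\D$ be the completion of $\cC_0^\infty(\RN)$ in the norm $\|\nabla\cdot\|_2$. By a \emph{solution} we mean a function $u\in\D$ for which both terms on the right of \eqref{eq} are locally integrable and \eqref{eq} holds in the sense of distributions. The energy is
$$\cI(u):=\|\nabla u\|_2^2+\cG(u)-\cF(u),$$
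where
$$\cF(u):=\irn\big(I_\alpha\ast F(u)\big)F(u)\,dx,\qquad \cG(u):=\irn\big(I_\beta\ast G(u)\big)G(u)\,dx\in[0,+\infty].$$
There are two obstacles. The term $\cG$ may be infinite on a dense set, so $\cI$ need not be of class $\cC^1$. Moreover, for the dilations $u_t:=u(\cdot/t)$, $t>0$, we have
\begin{equation}\label{scal}
\|\nabla u_t\|_2^2=t^{N-2}\|\nabla u\|_2^2,\qquad \cG(u_t)=t^{N+\beta}\cG(u),\qquad \cF(u_t)=t^{N+\alpha}\cF(u),
\end{equation}
and with three different exponents a Lagrange multiplier cannot be scaled away as in \cite{BL}.

The main theorem is the following. With $(H_1)$ in place of $(H_0)$ it is \cite[Theorem 1.1]{dMP}.

\begin{Th}\label{Th1}
Under $(H_0)$, $(H_2)$ and $(H_3)$, equation \eqref{eq} has a radial solution $u\in\D\setminus\{0\}$ with $\big(I_\beta\ast G(u)\big)G(u)\in L^1(\RN)$.
\end{Th}

The proof in \cite{dMP}, the only one we are aware of, approximates $\cI$ by nonautonomous $\cC^1$ functionals. It applies to each of them the mountain pass scheme with an extra scaling variable from \cite{Jeanjean,HIT}, and passes to the limit using sums of Lebesgue spaces and a nonlocal Brezis--Lieb lemma.

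We work with $\cI$ itself. When $\cG(u)<\infty$, put
\begin{align*}
\cP(u)&:=(N-2)\|\nabla u\|_2^2+(N+\beta)\cG(u)-(N+\alpha)\cF(u),\\
\cQ(u)&:=(\alpha+2)\|\nabla u\|_2^2+(\alpha-\beta)\cG(u),
\end{align*}
so that
\begin{equation}\label{PQ}
\cP+\cQ=(N+\alpha)\cI,\qquad \cP(u)=\frac{d}{dt}\cI(u_t)\Big|_{t=1}.
\end{equation}
We minimize $\cQ$ among the nonzero radial functions with $\cP\le0$. Since $\cG$ has a nonnegative coefficient in both $\cP$ and $\cQ$, Fatou's lemma is all we need to handle it in the limit. To see that a minimizer $u$ solves \eqref{eq}, we fix one test function $\psi$ and compare $u$ with the functions $(u+s\psi)_t$. On this two-parameter family the energy is finite, and calculus in the plane finishes the proof.

The ingredients are known. The Pohozaev constraint goes back to Shatah \cite{Shatah}. Closest to our scheme is the work of Ibrahim, Masmoudi and Nakanishi \cite[Section 2]{IMN} on a smooth local energy: they minimize the analogue of $\cQ$ on the analogue of $\{\cP\le0\}$, and remove the multiplier by differentiating along the scaling. Alves, Duarte and Souto \cite{ADS} minimize on the Pohozaev set for abstract energies with several scaling exponents. They obtain a critical point from a deformation lemma, which requires a locally Lipschitz energy and so does not apply to $\cI$ on $\D$. Differentiating a nonsmooth energy only along test functions is a device found in \cite{BrezisLieb}, and it is combined with a natural constraint in \cite{LWW,RS}. The representation of a Riesz energy as a squared $L^2$ norm is used, for instance, in \cite{MMV}. Our contribution is to show that these ideas, once the multiplier rule is confined to a plane, remove both obstacles at once.

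The same proof gives nonradial solutions in the symmetry class of Bartsch and Willem \cite{BW}. If $N\ge4$ and $N\ne5$, fix an integer $M$ with $2\le M\le N/2$ and $N-2M\ne1$. Write $x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^{N-2M}$, and set
$$\cO:=\cO(M)\times\cO(M)\times\cO(N-2M),\qquad \tau x:=(x_2,x_1,x_3),$$
the last factor being absent if $N=2M$. A nonzero function with $u\circ\tau=-u$ is not radial. The next statement contains \cite[Theorem 1.2]{dMP}.

\begin{Th}\label{Th2}
Let $N\ge4$, $N\ne5$, and let $f,g$ be odd. Under $(H_0)$, $(H_2)$ and $(H_3)$, equation \eqref{eq} has an $\cO$-invariant solution $u\in\D\setminus\{0\}$ with $u\circ\tau=-u$ and $\big(I_\beta\ast G(u)\big)G(u)\in L^1(\RN)$.
\end{Th}

Finally, for $\omega>0$ consider
\begin{equation}\label{eq2}
-\Delta u+\omega u=\big(I_\alpha\ast F(u)\big)f(u)-\big(I_\beta\ast G(u)\big)g(u)\qquad\text{in }\RN,
\end{equation}
with the hypotheses
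\begin{itemize}
\item[$(H_2')$] $F(s)=o\big(|s|^{\frac{N+\alpha}{N}}\big)$ as $s\to0$, and $F(s)=o\big(|s|^{\frac{N+\alpha}{N-2}}\big)$ as $|s|\to\infty$;
\item[$(H_3')$] some $s_0>0$ satisfies $F(s_0)\ne0$, together with $F(s_0)>G(s_0)$ in case $\alpha=\beta>0$, and with $F(s_0)^2>G(s_0)^2+\omega s_0^2$ in case $\alpha=\beta=0$.
\end{itemize}
The growth condition $(H_1')$ of \cite{dMP} is $(H_1)$ with $C|s|^{\frac{N+\alpha}{N}}$ added to the bound on $|sf(s)|$. It also implies $(H_0)$, so the last statement contains \cite[Theorem 1.3]{dMP}.

\begin{Th}\label{Th3}
Under $(H_0)$, $(H_2')$ and $(H_3')$, equation \eqref{eq2} has a radial solution $u\in H^1(\RN)\setminus\{0\}$ with $\cG(u)<\infty$. If in addition $N\ge4$, $N\ne5$ and $f,g$ are odd, it also has an $\cO$-invariant solution $v\in H^1(\RN)\setminus\{0\}$ with $v\circ\tau=-v$ and $\cG(v)<\infty$.
\end{Th}

As for notation, $\|\cdot\|_q$ is the norm of $L^q=L^q(\RN)$, $B_R:=\{|x|<R\}$, $\mathbf 1_A$ is the indicator function of $A$, and
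$$2^*:=\frac{2N}{N-2},\qquad r_\gamma:=\frac{2N}{N+\gamma}\in(1,2]\quad\text{for }0\le\gamma<N.$$
The letter $C$ denotes positive constants whose value is immaterial.

\section{Functional setting, differentiability and compactness}\label{se2}

Until the proof of Theorem \ref{Th3} we assume $(H_0)$, $(H_2)$ and $(H_3)$. In the \emph{radial case} (Theorem \ref{Th1}) let $\cS:=\cO(N)$ and $\chi:=1$. In the \emph{nonradial case} (Theorem \ref{Th2}) let $\cS:=\cO\cup\tau\cO$, with $\chi:=1$ on $\cO$ and $\chi:=-1$ on $\tau\cO$; in this case $F$ and $G$ are even. In both cases $\cS$ is a compact group and $\chi$ is a homomorphism. We work in
$$X:=\big\{u\in\D:\ u\circ\sigma=\chi(\sigma)u\ \text{ for all }\sigma\in\cS\big\},$$
a closed subspace of $\D$ which is invariant under dilations.

We need two classical facts about Riesz kernels \cite[Chapter V, \S1]{Stein}, both trivial for $\gamma=0$. The first is the Hardy--Littlewood--Sobolev inequality
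\begin{equation}\label{HLS}
\|I_{\gamma/2}\ast h\|_2\le C\|h\|_{r_\gamma},\qquad 0\le\gamma<N.
\end{equation}
The second is the composition formula $I_\gamma=I_{\gamma/2}\ast I_{\gamma/2}$. By Tonelli's theorem it gives
\begin{equation}\label{half}
\irn(I_\gamma\ast h)\,k\,dx=\irn(I_{\gamma/2}\ast h)(I_{\gamma/2}\ast k)\,dx
\end{equation}
for all measurable $h,k\ge0$. Hence \eqref{half} also holds, with absolutely convergent integrals, whenever $I_{\gamma/2}\ast|h|$ and $I_{\gamma/2}\ast|k|$ belong to $L^2$.

By $(H_2)$ we have $|F(s)|^{r_\alpha}\le C|s|^{2^*}$. So for $u\in\D$ the Sobolev inequality gives $F(u)\in L^{r_\alpha}$, and
\begin{equation}\label{sq}
\cF(u)=\|I_{\alpha/2}\ast F(u)\|_2^2\le C\|\nabla u\|_2^{\frac{2(N+\alpha)}{N-2}},\qquad \cG(u)=\|I_{\beta/2}\ast G(u)\|_2^2 .
\end{equation}

\begin{Lem}\label{le:diff}
Let $u\in\D$ with $\cG(u)<\infty$, and let $\psi\in\cC_0^\infty(\RN)$. Then $\cG(u+s\psi)<\infty$ for $|s|\le1$, and
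\begin{align*}
\frac{d}{ds}\cG(u+s\psi)\Big|_{s=0}&=2\irn\big(I_\beta\ast G(u)\big)g(u)\psi\,dx,\\
\frac{d}{ds}\cF(u+s\psi)\Big|_{s=0}&=2\irn\big(I_\alpha\ast F(u)\big)f(u)\psi\,dx,
\end{align*}
where both integrals converge absolutely.
\end{Lem}

\begin{proof}
For $0<|s|\le1$ let $k_s:=\big(G(u+s\psi)-G(u)\big)/s$. By $(H_0)$ and the mean value theorem,
$$|k_s|\le C\big(1+|u|^{\frac{N+\beta}{N-2}}\big)|\psi|,$$
with $C$ depending on $\psi$. The right side is in $L^{r_\beta}$ because $u\in L^{2^*}$. So $k_s\to g(u)\psi$ in $L^{r_\beta}$ as $s\to0$, by dominated convergence. By \eqref{HLS} and \eqref{sq},
$$\cG(u+s\psi)=\big\|I_{\beta/2}\ast G(u)+s\,I_{\beta/2}\ast k_s\big\|_2^2$$
is finite, and its derivative at $s=0$ is twice the scalar product in $L^2$ of $I_{\beta/2}\ast G(u)$ and $I_{\beta/2}\ast(g(u)\psi)$. Now apply \eqref{half}. The proof for $\cF$ is the same, since $I_{\alpha/2}\ast|F(u)|\in L^2$.
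\end{proof}

The next lemma is a form of Strauss' compactness argument \cite{Strauss,BL}.

\begin{Lem}\label{le:comp}
If $u_n\weakto u$ in $X$ and $u_n\to u$ a.e., then $\cG(u)\le\liminf_n\cG(u_n)$ and $\cF(u_n)\to\cF(u)$.
\end{Lem}

\begin{proof}
Since $G\ge0$, the first claim is Fatou's lemma, on $\RN\times\RN$ if $\beta>0$ and on $\RN$ if $\beta=0$.

For the second, by \eqref{HLS} and \eqref{sq} it suffices to show that $F(u_n)\to F(u)$ in $L^{r_\alpha}$. Let $\eps>0$. By $(H_2)$, multiplying $F$ by a cut-off function we obtain a compactly supported $H\in\cC^1(\R)$ which vanishes on some interval $[-\delta,\delta]$, $\delta>0$, and satisfies
\begin{equation}\label{cut}
|F(s)-H(s)|^{r_\alpha}\le\eps|s|^{2^*}\qquad\text{for all }s\in\R.
\end{equation}
As $\{u_n\}$ is bounded in $L^{2^*}$ and $\eps$ is arbitrary, it is enough to prove that $H(u_n)\to H(u)$ in $L^{r_\alpha}$.

\emph{Radial case.} The Cauchy--Schwarz inequality along a ray gives the usual bound
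$$|u_n(x)|\le\int_{|x|}^\infty|u_n'(\rho)|\,d\rho\le C|x|^{-\frac{N-2}{2}}\|\nabla u_n\|_2\qquad\text{for a.e. }x.$$
So the uniformly bounded functions $H(u_n)$ vanish outside a fixed ball, and dominated convergence applies.

\emph{Nonradial case.} We use Lions' embedding theorem (\cite{Lions}, \cite[Corollary 1.25]{Willem}): if $N=N_1+\dots+N_k$ with all $N_j\ge2$, then the $\cO(N_1)\times\dots\times\cO(N_k)$-invariant functions in $H^1(\RN)$ embed compactly in $L^q$ for $2<q<2^*$. The sets $A_n:=\{|u_n|>\delta\}\cup\{|u|>\delta\}$ have uniformly bounded measure, $H(u_n)$ and $H(u)$ vanish outside $A_n$, and $H,H'$ are bounded. Thus the $\cO$-invariant functions $H(u_n)$ are bounded in $H^1(\RN)$, and they converge in $L^q$ to their a.e.\ limit $H(u)$. Since $r_\alpha<q$, H\"older's inequality on $A_n$ gives convergence in $L^{r_\alpha}$.
\end{proof}

\section{Proofs of the main results}\label{se3}

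Define
$$\cM:=\big\{u\in X\setminus\{0\}:\ \cG(u)<\infty,\ \cP(u)\le0\big\}.$$

\begin{Lem}\label{le:M}
The set $\cM$ is not empty.
\end{Lem}

\begin{proof}
Let $w:=s_0\mathbf 1_{B_1}$ in the radial case and $w:=s_0\operatorname{sgn}(|x_1|-|x_2|)\mathbf 1_{B_1}$ in the nonradial case. Then $F(w)=F(s_0)\mathbf 1_{B_1}$ and $G(w)=G(s_0)\mathbf 1_{B_1}$ a.e., so $(H_3)$ and $G\ge0$ give
\begin{equation}\label{test}
\cF(w)>0\quad\text{if }\alpha>\beta,\qquad\qquad \cF(w)>\cG(w)\quad\text{if }\alpha=\beta.
\end{equation}
Convolving $w$ with radial mollifiers we get $w_n\in X\cap\cC_0^\infty(B_2)$ with $|w_n|\le s_0$ and $w_n\to w$ a.e. By dominated convergence and \eqref{HLS}, $\cF(w_n)\to\cF(w)$ and $\cG(w_n)\to\cG(w)<\infty$. So some $v=w_n$ satisfies \eqref{test} as well. Then \eqref{scal} shows that $\cP(v_t)\to-\infty$ as $t\to\infty$, and $v_t\in\cM$ for large $t$.
\end{proof}

\begin{Prop}\label{pr:min}
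The functional $\cQ$ attains its infimum on $\cM$.
\end{Prop}

\begin{proof}
By \eqref{sq}, every $v\in\cM$ satisfies
\begin{equation}\label{low}
0<\|\nabla v\|_2^2\le(N+\alpha)\cF(v)\le C\|\nabla v\|_2^{\frac{2(N+\alpha)}{N-2}}.
\end{equation}
The last exponent exceeds $2$, so $\|\nabla v\|_2$, and hence $\cF(v)$, is bounded away from $0$ on $\cM$.

A minimizing sequence $\{u_n\}\subset\cM$ is bounded in $X$, because $\cQ(u_n)\ge2\|\nabla u_n\|_2^2$. Along a subsequence, $u_n\weakto u$ in $X$ and, by Rellich's theorem, $u_n\to u$ a.e. By Lemma \ref{le:comp}, $\cF(u)=\lim_n\cF(u_n)>0$, so $u\ne0$. The same lemma and the weak lower semicontinuity of the norm give
$$(N-2)\|\nabla u\|_2^2+(N+\beta)\cG(u)\le(N+\alpha)\cF(u),\qquad \cQ(u)\le\liminf_n\cQ(u_n).$$
Thus $u$ belongs to $\cM$ and is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th1} and \ref{Th2}]
Let $u$ minimize $\cQ$ on $\cM$. Then $u\in X\setminus\{0\}$ and $\cG(u)<\infty$, so it remains to verify the equation. By Lemma \ref{le:diff}, both terms of
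$$h:=\big(I_\alpha\ast F(u)\big)f(u)-\big(I_\beta\ast G(u)\big)g(u)$$
are locally integrable, and for $\psi\in\cC_0^\infty(\RN)$
$$L(\psi):=\irn(\nabla u\cdot\nabla\psi-h\psi)\,dx=\frac12\,\frac{d}{ds}\cI(u+s\psi)\Big|_{s=0}.$$
We have to show that $L=0$.

\smallskip\noindent
{\bf Step 1:} \emph{$\cP(u)=0$.} By \eqref{scal},
$$\kappa:=\frac{d}{dt}\cQ(u_t)\Big|_{t=1}=(\alpha+2)(N-2)\|\nabla u\|_2^2+(\alpha-\beta)(N+\beta)\cG(u)>0.$$
If $\cP(u)<0$, then for $t$ slightly less than $1$ we would have $u_t\in\cM$ and $\cQ(u_t)<\cQ(u)$, which is impossible.

\smallskip\noindent
{\bf Step 2:} \emph{$L(\psi)=0$ for $\psi\in X\cap\cC_0^\infty(\RN)$.} For $(t,s)$ near $(1,0)$ the function $(u+s\psi)_t$ lies in $X\setminus\{0\}$ and has finite energy. Set
$$a(t,s):=\cP\big((u+s\psi)_t\big),\qquad b(t,s):=\cQ\big((u+s\psi)_t\big).$$
By \eqref{scal} and Lemma \ref{le:diff}, $a$ and $b$ are finite sums of products $t^m\phi(s)$ with $\phi$ differentiable at $0$. Hence they are differentiable at $(1,0)$. At this point, \eqref{PQ} and Step 1 give
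$$\partial_tb=\kappa,\qquad \partial_t(a+b)=(N+\alpha)\cP(u)=0,\qquad \partial_s(a+b)=2(N+\alpha)L(\psi).$$
Therefore
$$\det\begin{pmatrix}\partial_ta&\partial_sa\\ \partial_tb&\partial_sb\end{pmatrix}
=\det\begin{pmatrix}-\kappa&\partial_sa\\ \kappa&\partial_sb\end{pmatrix}=-2\kappa(N+\alpha)L(\psi).$$
If $L(\psi)\ne0$, the matrix is invertible, so there is a vector in $\R^2$ along which both $a$ and $b$ have derivative $-1$. A short step from $(1,0)$ along this vector produces an element of $\cM$ on which $\cQ$ is smaller than $\cQ(u)$. This contradicts minimality.

\smallskip\noindent
{\bf Step 3:} \emph{$L(\psi)=0$ for all $\psi\in\cC_0^\infty(\RN)$.} We use the averaging argument behind the principle of symmetric criticality \cite{Palais}. For $\sigma\in\cS$ we have $u\circ\sigma=\chi(\sigma)u$, and hence $h\circ\sigma=\chi(\sigma)h$; in the nonradial case this uses that $F,G$ are even and $f,g$ are odd. So $L(\psi\circ\sigma)=\chi(\sigma)L(\psi)$. With $d\sigma$ the Haar probability measure on $\cS$, the function
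$$\bar\psi:=\int_{\cS}\chi(\sigma)\,\psi\circ\sigma\,d\sigma$$
belongs to $X\cap\cC_0^\infty(\RN)$. Fubini's theorem and Step 2 give $L(\psi)=L(\bar\psi)=0$.
\end{proof}

\begin{Rem}
By Step 1 the solution satisfies the Pohozaev identity $\cP(u)=0$, although no regularity theory was used. By \eqref{PQ}, its energy is positive and is the least among all $v\in X\setminus\{0\}$ with $\cG(v)<\infty$ and $\cP(v)=0$.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{Th3}]
Replace $X$ by $X\cap H^1(\RN)$, with the norm given by $\|u\|^2:=\|\nabla u\|_2^2+\omega\|u\|_2^2$. Add $\omega\|u\|_2^2$ to $\cI$, $N\omega\|u\|_2^2$ to $\cP$ and $\alpha\omega\|u\|_2^2$ to $\cQ$. Since $\|u_t\|_2^2=t^N\|u\|_2^2$, the identities \eqref{PQ} still hold. We go through the argument in order.

By $(H_2')$, for every $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{growth}
|F(s)|^{r_\alpha}\le\eps s^2+C_\eps|s|^{2^*}\qquad\text{for all }s\in\R.
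\end{equation}
So $F(u)\in L^{r_\alpha}$ for $u\in H^1(\RN)$, and Lemma \ref{le:diff} holds for such $u$. Lemma \ref{le:comp} holds too: the right side of \eqref{cut} becomes $\eps(s^2+|s|^{2^*})$, and $\{u_n\}$ is now bounded in $L^2$ as well.

In Lemma \ref{le:M}, the new term $N\omega t^N\|v\|_2^2$ of $\cP(v_t)$ is $o(t^{N+\alpha})$ as $t\to\infty$ if $\alpha>0$. If $\alpha=\beta=0$, we replace \eqref{test} by $\cF(w)>\cG(w)+\omega\|w\|_2^2$. This holds by $(H_3')$, passes to $v=w_n$ for large $n$, and again gives $\cP(v_t)\to-\infty$.

In Proposition \ref{pr:min}, we use \eqref{HLS} and \eqref{growth} with a small $\eps$ to replace \eqref{low} by
\begin{equation}\label{low2}
0<\|v\|^2\le(N+\alpha)\cF(v)\le\Big(\tfrac12\|v\|^2+C\|\nabla v\|_2^{2^*}\Big)^{1+\frac\alpha N}\qquad\text{for }v\in\cM.
\end{equation}
The right side is less than $\|v\|^2$ when $\|v\|$ is small and positive. So $\|v\|$ and $\cF(v)$ are bounded away from $0$ on $\cM$. A minimizing sequence is bounded in $H^1(\RN)$: if $\alpha>0$, then $\cQ(v)\ge\alpha\|v\|^2$; if $\alpha=0$, then $\cQ(v)=2\|\nabla v\|_2^2$ and \eqref{low2} gives $\|v\|^2\le2C\|\nabla v\|_2^{2^*}$. The added terms are weakly lower semicontinuous, so a minimizer $u$ exists as before.

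Finally, Steps 1--3 apply with $h-\omega u$ in place of $h$, and with the nonnegative term $\alpha N\omega\|u\|_2^2$ added to $\kappa$. Hence $u$ solves \eqref{eq2}, in the radial as well as in the nonradial case.
\end{proof}

\end{document}
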